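\documentclass[a4paper]{article}
\usepackage{amsfonts,amsmath,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\wts}{\stackrel{2}{\rightharpoonup}}
\newcommand{\sts}{\stackrel{2}{\rightarrow}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{\itshape Two-scale homogenization of high contrast periodic PDE systems via a product rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kamotski and Smyshlyaev on two-scale resolvent convergence for symmetric strongly elliptic systems with periodic coefficients $a^{(1)}(x/\ep)+\ep^2a^{(0)}(x/\ep)$. A limit test field and the limit flux each satisfy a first order equation with constant coefficients in the slow variable. The product rule for their pairing extends across the boundary of the domain, and its integral is the limit problem. No cell problem, corrector or approximation in the limit energy space is needed. One argument covers all the domains of the original theorem, bounded or not. The decomposition assumption imposed there on the `stiff' tensor $a^{(1)}$ is never used, so the theorem holds without it. The density of product test functions and the strong resolvent convergence follow as corollaries.
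\end{abstract}

\section{Introduction}

V.~V.~Zhikov \cite{Zh00} developed the two-scale convergence of Nguetseng \cite{Ng} and Allaire \cite{Al} into a method for passing to the limit in resolvents of operators with high contrast coefficients. The basic example is the double porosity model \cite{ADH}, in which an $\ep$-periodic medium has a `soft' phase with coefficients of order $\ep^2$. The limits of the solutions then depend on a fast variable $y$ as well as on the slow variable $x$.

In many models only a part of the coefficient tensor degenerates. This happens for highly anisotropic fibers \cite{CSZ}, for elastic inclusions which are soft in shear \cite{Co14}, and for high contrast Maxwell equations \cite{CC}. Kamotski and Smyshlyaev \cite{KS} considered general tensors $a^{(1)}(x/\ep)+\ep^2a^{(0)}(x/\ep)$ with $a^{(1)}\geq0$. Their main result, \cite[Theorem 5.6]{KS}, identifies the two-scale limits of the solutions and of the fluxes through a variational problem in an energy space $U$. It is proved under the decomposition assumption
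\begin{equation}\label{key}
\inf_{v_1\in V}\|v-v_1\|_{H^1(Q)}\,\leq\,C\,\|a^{(1)}\nabla_yv\|_{L^2(Q)}\qquad\mbox{for all periodic }v,
\end{equation}
where $Q$ is the periodicity cell and $V$ is the kernel of $a^{(1)}\nabla_y$. Their theory is reviewed and applied in \cite{CoPhD}. For problems in the whole space, error estimates were later obtained in \cite{CKS} under a spectral gap condition of the same type. Condition \eqref{key} fails for the fibers of \cite{CSZ}, which are treated by specific arguments there and in the recent quantitative work \cite{CK}. The last paragraph of \cite{KS} asks whether such cases admit a general treatment.

The proof in \cite{KS} is the only one we know in this generality. After the compactness step it solves a degenerate cell problem (Theorem 4.2 there) and constructs correctors for product test functions (Proposition 5.2). It then shows that $U$ is complete (Lemma 5.3), extends the limit identity to a class of $x$-smoothed test functions (Lemma 5.4), and proves that this class is dense in $U$ (Theorem 5.5). The density is proved for bounded strictly star-shaped domains, and its extension to the other domains is outlined in a remark.

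We keep the functional spaces and the compactness step of \cite{KS}, with proofs included (Lemmas \ref{apriori}, \ref{limits} and \ref{fluxfield}), and replace the five statements just listed by Lemma \ref{green}. Pairing a test field $\phi\in U$ with the limit flux and averaging in $y$ gives an ordinary vector field in $L^1(\R^d)$. By the product rule, its divergence is the integrand of the limit problem. The rule remains true across $\partial\Omega$, because the equation for the flux has constant coefficients and can be moved slightly over the boundary. Since an integrable divergence of an integrable field has integral zero, the limit problem follows for every $\phi\in U$ at once. The argument is short because the product rule is a local statement, so that no approximations to $\phi$ have to be constructed, patched together or shown to be admissible. The result is Theorem \ref{main}, which is \cite[Theorem 5.6]{KS} without the hypothesis \eqref{key}. Sections \ref{secop} and \ref{secimpl} contain consequences and are not part of its proof.

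The tools are classical. Mollification of first order equations goes back to Friedrichs \cite{Fr}. Translations and dilations near a boundary are standard in the theory of Sobolev spaces, see e.g.\ \cite[Chapter 3]{AF}, and are applied to the test field in \cite[Theorem 5.5]{KS}. Identifying a limit by testing against solenoidal fields, with no closed range hypothesis, is familiar from \cite{Zh00}; see also the abstract framework of \cite{NVW}. What we add is the observation that the product rule completes the proof for the whole class of systems in \cite{KS}.

\section{Formulation}

\subsection{The resolvent problem}

Let $\Omega\subset\R^d$ be open, possibly unbounded, let $Q=[0,1)^d$, and let $d,n\geq1$. The subscript $\#$ marks spaces of $Q$-periodic functions. For a periodic $p$ we write $p_\ep(x):=p(x/\ep)$. All $L^2$-norms are denoted by $\|\cdot\|_2$. Functions are real-valued; complex data are handled by separating real and imaginary parts. \emph{Functions of $x\in\Omega$ are extended by zero to $\R^d$.}

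The density $\rho(y)$ is a symmetric linear map on $\R^n$, and the tensors $a^{(0)}(y)$, $a^{(1)}(y)$ are symmetric linear maps on $\R^{n\times d}$. All have entries in $L^\infty_\#(Q)$. As in \cite{KS}, we assume throughout that for some $\nu>0$
\begin{equation}\label{pos}
\rho(y)\geq\nu I,\qquad a^{(1)}(y)\geq0\qquad\mbox{for a.e. }y,
\end{equation}
\begin{equation}\label{ell}
\int_{\R^d}\bigl(a^{(1)}+a^{(0)}\bigr)\nabla w\cdot\nabla w\,\geq\,\nu\|\nabla w\|_2^2\qquad\forall w\in H^1(\R^d)^n.
\end{equation}
By scaling, \eqref{ell} also holds for $a^{(1)}_\ep+a^{(0)}_\ep$. We put $\sigma:=(a^{(1)})^{1/2}$.

Given $\lambda>0$, $0<\ep<1$ and $f^\ep\in L^2(\Omega)^n$, let $u^\ep\in H^1_0(\Omega)^n$ solve
\begin{equation}\label{weak}
\int_\Omega\Bigl[\bigl(a^{(1)}_\ep+\ep^2a^{(0)}_\ep\bigr)\nabla u^\ep\cdot\nabla\phi+\rho_\ep\bigl(\lambda u^\ep-f^\ep\bigr)\cdot\phi\Bigr]dx=0\qquad\forall\phi\in H^1_0(\Omega)^n.
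\end{equation}
The Lax--Milgram lemma gives a unique solution, because
\begin{equation}\label{split}
a^{(1)}+\ep^2a^{(0)}=(1-\ep^2)\,a^{(1)}+\ep^2\bigl(a^{(1)}+a^{(0)}\bigr).
\end{equation}
The generalized flux is $\xi^\ep:=\sigma_\ep\nabla u^\ep$.

\subsection{Standard facts on two-scale convergence}

A bounded sequence $z^\ep$ in $L^2(\Omega)$ converges weakly two-scale to $z\in L^2(\Omega\times Q)$, written $z^\ep\wts z$, if
\begin{equation}\label{ts}
\int_\Omega z^\ep g\,p_\ep\,dx\ \to\ \int_\Omega\int_Qz(x,y)\,g(x)\,p(y)\,dy\,dx
\end{equation}
for all $g\in C_0^\infty(\Omega)$ and $p\in C^\infty_\#(Q)$. For vectors and matrices this is understood componentwise. The proof of the main theorem uses only the following basic facts, see \cite{Ng}, \cite[Theorem 1.2 and Proposition 1.14(ii)]{Al} and \cite{Zh00}.

\begin{itemize}
\item[(T1)] A bounded sequence in $L^2(\Omega)$ has a weakly two-scale convergent subsequence.
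\item[(T2)] If $z^\ep\wts z$ and $\ep\nabla z^\ep$ is bounded in $L^2$, then $z\in L^2(\Omega;H^1_\#(Q))$ and $\ep\nabla z^\ep\wts\nabla_yz$.
\item[(T3)] If $g\in C_0^\infty(\R^d)$ and $p\in L^1_\#(Q)$, then $\int_{\R^d}g\,p_\ep\to\int_{\R^d}g\int_Qp$.
\item[(T4)] If $z^\ep\wts z$, then \eqref{ts} holds for all $g\in C_0^\infty(\R^d)$ and $p\in L^2_\#(Q)$.
\end{itemize}
To obtain (T4), first approximate $g$ in $L^2(\Omega)$ with $p$ smooth, and then approximate $p$ in $L^2(Q)$, controlling the error by (T3).

\section{A priori estimates and spaces of two-scale limits}

This section follows \cite[Section 3]{KS}.

\subsection{A priori estimates}

\begin{lemma}\label{apriori}
There is a constant $C$, independent of $\ep\in(0,1/2)$ and of $f^\ep$, such that
\[
\|u^\ep\|_2+\|\ep\nabla u^\ep\|_2+\|\xi^\ep\|_2\,\leq\,C\|f^\ep\|_2.
\]
\end{lemma}
\begin{proof}
Take $\phi=u^\ep$ in \eqref{weak}. By \eqref{pos}, \eqref{ell} and \eqref{split},
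\[
(1-\ep^2)\|\xi^\ep\|_2^2+\nu\|\ep\nabla u^\ep\|_2^2+\lambda\nu\|u^\ep\|_2^2\,\leq\,\|\rho\|_\infty\|f^\ep\|_2\|u^\ep\|_2.\qedhere
\]
\end{proof}

\subsection{The spaces of microscopic fields and fluxes}

Let
\begin{align*}
V&:=\bigl\{v\in H^1_\#(Q)^n:\ \sigma\nabla_yv=0\bigr\},\\
W&:=\Bigl\{\psi\in L^2_\#(Q)^{n\times d}:\ \int_Q\sigma\psi\cdot\nabla_yv\,dy=0\quad\forall v\in H^1_\#(Q)^n\Bigr\}.
\end{align*}
These are the spaces of \cite{KS}, since $\sigma(y)$ and $a^{(1)}(y)$ have the same kernel. They are separable Hilbert spaces with the inner products $(\cdot,\cdot)_V$ of $H^1(Q)$ and $(\cdot,\cdot)_W$ of $L^2(Q)$.

\begin{lemma}\label{limits}
Let $f^\ep$ be bounded in $L^2(\Omega)^n$. Every sequence $\ep\to0$ has a subsequence along which
\[
u^\ep\wts u_0,\qquad\ep\nabla u^\ep\wts\nabla_yu_0,\qquad\xi^\ep\wts\xi_0,
\]
with some $u_0\in L^2(\Omega;V)$ and $\xi_0\in L^2(\Omega;W)$.
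\end{lemma}
\begin{proof}
The limits exist by Lemma \ref{apriori}, (T1) and (T2). Since $\sigma_\ep\,\ep\nabla u^\ep=\ep\xi^\ep\to0$ in $L^2$, (T4) gives $\sigma\nabla_yu_0=0$. For $\eta\in C_0^\infty(\Omega)$ and $v\in H^1_\#(Q)^n$, equation \eqref{weak} with $\phi=\eta v_\ep$ reads
\begin{multline}\label{tested}
\int_\Omega\Bigl[\ep^{-1}\eta\,\xi^\ep\cdot(\sigma\nabla_yv)_\ep+\sigma_\ep\xi^\ep\cdot(v_\ep\otimes\nabla\eta)\\
+a^{(0)}_\ep\,\ep\nabla u^\ep\cdot\bigl(\eta(\nabla_yv)_\ep+\ep\,v_\ep\otimes\nabla\eta\bigr)+\eta\,\rho_\ep(\lambda u^\ep-f^\ep)\cdot v_\ep\Bigr]dx=0.
\end{multline}
Multiply by $\ep$ and let $\ep\to0$. By (T4), $\int_\Omega\eta\int_Q\xi_0\cdot\sigma\nabla_yv\,dy\,dx=0$. Letting $v$ run over a countable dense set, we get $\xi_0(x,\cdot)\in W$ for a.e.\ $x$.
\end{proof}

\section{A class of domains and a related Green formula}

We require that, near each boundary point, $\overline\Omega$ can be moved into $\Omega$ by small translations or dilations.

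\begin{assumption}\label{dom}
For every $x_0\in\partial\Omega$ there are an open ball $B\ni x_0$ and maps $h_k(x)=s_kx+c_k$, with $0<s_k\to1$ and $c_k\to0$ in $\R^d$, such that $h_k(\overline\Omega\cap B)\subset\Omega$ for all $k$.
\end{assumption}

\subsection{Examples of admissible domains}\label{examples}

1. {\it The whole space.} For $\Omega=\R^d$ there is nothing to check.

2. {\it Epigraphs.} Let $G=\{x_d>F(x_1,\dots,x_{d-1})\}$ in some Cartesian coordinates, with $F$ continuous. Then $h_k(x)=x+e_d/k$ maps $\overline G$ into $G$.

3. {\it Strictly star-shaped domains.} Take the center of such a domain $G$ as the origin. The definition in \cite{KS} is that $\mathrm{dist}((1-\delta)G,\partial G)>0$ for all small $\delta>0$. For $x\in G$ the segment from $x$ to $(1-\delta)x$ then avoids $\partial G$, and so lies in $G$. Hence $h_k(x)=(1-1/k)x$ maps $\overline G$ into $\overline G\setminus\partial G=G$ for large $k$.

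4. {\it Domains which are locally of these types.} Suppose that $\Omega\cap B'=G\cap B'$ for a ball $B'$ centered at $x_0$, with $G$ as in 2 or 3. Let $B$ be the concentric ball of half the radius. Then $h_k(\overline\Omega\cap B)\subset G\cap B'\subset\Omega$ for large $k$.

Thus all the domains of \cite[Remark 4 and Theorem 5.6]{KS}, bounded or unbounded, satisfy Assumption \ref{dom}.

\subsection{The product rule and the Green formula}

Define a bounded bilinear map $b=(b_1,\dots,b_d):V\times W\to\R^d$ by
\[
b(v,\psi)\cdot e:=\int_Q\sigma\psi\cdot(v\otimes e)\,dy,\qquad e\in\R^d.
\]
We regard functions of $(x,y)$ as functions of $x$ with values in $V$ or $W$. The symbol $\dv$ denotes the distributional divergence in $x$.

\begin{lemma}\label{green}
Let $\Omega$ satisfy Assumption \ref{dom}. Let $\phi,r\in L^2(\Omega;V)$ and $\tau,\xi\in L^2(\Omega;W)$ be such that
\begin{alignat}{3}
\dv b(\phi,\psi)&=(\tau,\psi)_W\quad&&\mbox{in }\R^d,\qquad&&\mbox{for every fixed }\psi\in W,\label{ga}\\
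\dv b(v,\xi)&=(r,v)_V\quad&&\mbox{in }\Omega,\qquad&&\mbox{for every fixed }v\in V.\label{gb}
\end{alignat}
Then
\begin{equation}\label{gf}
\int_\Omega\bigl[(\tau,\xi)_W+(r,\phi)_V\bigr]dx=0.
\end{equation}
\end{lemma}
\begin{proof}
We show that the product rule
\begin{equation}\label{prod}
\dv b(\phi,\xi)=(\tau,\xi)_W+(r,\phi)_V
\end{equation}
holds in the whole of $\R^d$, and then integrate it.

1. For any pair $\xi\in L^2(\R^d;W)$, $r\in L^2(\R^d;V)$, the rule \eqref{prod} holds in every open set $O$ in which the equations \eqref{gb} hold. Indeed, let the subscript $\delta$ denote convolution in $x$ with a standard mollifier of radius $\delta$. At each point $x$ whose distance from $\R^d\setminus O$ exceeds $\delta$, we have for all $\psi\in W$ and $v\in V$
\[
\sum_jb_j\bigl(\partial_j\phi_\delta(x),\psi\bigr)=(\tau_\delta(x),\psi)_W,\qquad
\sum_jb_j\bigl(v,\partial_j\xi_\delta(x)\bigr)=(r_\delta(x),v)_V.
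\]
Choose $\psi=\xi_\delta(x)$, $v=\phi_\delta(x)$ and add. This is \eqref{prod} for the mollified functions. As $\delta\to0$ they converge in $L^2$, so their pairings converge in $L^1$, and \eqref{prod} follows in $O$.

2. By Step 1, \eqref{prod} holds in $\Omega$. It holds outside $\overline\Omega$ because $\phi$ and $\tau$ vanish there. Let $x_0\in\partial\Omega$, and take $B$ and $h_k$ from Assumption \ref{dom}. By the chain rule, the pair
\[
\xi_k:=\xi\circ h_k,\qquad r_k:=s_k\,r\circ h_k
\]
satisfies \eqref{gb} in the open set $h_k^{-1}(\Omega)\supset\overline\Omega\cap B$. So \eqref{prod}, with $\xi_k,r_k$ in place of $\xi,r$, holds in this set by Step 1, and again holds trivially outside $\overline\Omega$. These two open sets cover $B$. Translations and dilations act continuously on $L^2$, so $\xi_k\to\xi$ in $L^2(\R^d;W)$ and $r_k\to r$ in $L^2(\R^d;V)$. Hence \eqref{prod} holds in $B$. Being true near every point, it holds in $\R^d$.

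3. Both $b(\phi,\xi)$ and the right hand side of \eqref{prod} belong to $L^1(\R^d)$. Test \eqref{prod} with $\chi(x/R)$, where $\chi\in C_0^\infty(\R^d)$ and $\chi(0)=1$. As $R\to\infty$, the left hand side is $O(1/R)$ and the right hand side tends to the integral in \eqref{gf}.
\end{proof}

\section{The two-scale limit problem}

The limit energy space $U$ of \cite{KS} consists of those $u\in L^2(\Omega;V)$ for which there is $Tu\in L^2(\Omega;W)$ with
\begin{equation}\label{defU}
\int_\Omega\int_Q\bigl[\,g\,Tu\cdot\psi+\sigma\psi\cdot(u\otimes\nabla g)\bigr]dy\,dx=0\qquad\forall g\in C_0^\infty(\R^d),\ \psi\in W.
\end{equation}
This determines $Tu$ uniquely, and $T$ is linear. In the notation of the previous section, \eqref{defU} says precisely that
\begin{equation}\label{defU2}
\dv b(u,\psi)=(Tu,\psi)_W\quad\mbox{in }\R^d,\qquad\mbox{for every }\psi\in W.
\end{equation}
The next lemma and its proof are those of \cite[Lemma 5.1]{KS}.

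\begin{lemma}\label{fluxfield}
The limits in Lemma \ref{limits} satisfy $u_0\in U$ and $\xi_0=Tu_0$.
\end{lemma}
\begin{proof}
Let $\psi\in W$. Taking $v=\sum_{m\in{\mathbb Z}^d}w(\cdot+m)$ with $w\in C_0^\infty(\R^d)^n$ in the definition of $W$ shows that $\sigma\psi$ is divergence free in $\R^d$. Hence $\int_{\R^d}(\sigma\psi)_\ep\cdot\nabla w=0$ for all compactly supported $w\in H^1(\R^d)^n$. As $u^\ep\in H^1_0(\Omega)^n$, we may take $w=gu^\ep$ with any $g\in C_0^\infty(\R^d)$, which gives
\[
\int_\Omega\bigl[\,g\,\xi^\ep\cdot\psi_\ep+(\sigma\psi)_\ep\cdot(u^\ep\otimes\nabla g)\bigr]dx=0.
\]
By (T4), the limit of this identity is \eqref{defU} with $u=u_0$ and $Tu=\xi_0$.
\end{proof}

Let $H$ be $L^2(\Omega\times Q)^n$ with the inner product $(u,w)_H:=\int_\Omega\int_Q\rho\,u\cdot w\,dy\,dx$, and put
\[
\beta(u,w):=\int_\Omega\int_Q\bigl[\,Tu\cdot Tw+a^{(0)}\nabla_yu\cdot\nabla_yw\bigr]dy\,dx,\qquad u,w\in U.
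\]
We can now prove the main theorem.

\begin{theorem}\label{main}
Let the coefficients be bounded, periodic and symmetric and satisfy \eqref{pos} and \eqref{ell}. Let $\Omega$ satisfy Assumption \ref{dom}, let $\lambda>0$, and let $f^\ep\wts f_0\in H$. Then there is exactly one $u_0\in U$ such that
\begin{equation}\label{limit}
\beta(u_0,\phi)+\lambda(u_0,\phi)_H=(f_0,\phi)_H\qquad\forall\phi\in U.
\end{equation}
As $\ep\to0$, the solutions of \eqref{weak} satisfy
\[
u^\ep\wts u_0,\qquad\ep\nabla u^\ep\wts\nabla_yu_0,\qquad\bigl(a^{(1)}(x/\ep)\bigr)^{1/2}\nabla u^\ep\wts Tu_0.
\]
\end{theorem}
\begin{proof}
1. Take a subsequence and limits $u_0,\xi_0$ as in Lemma \ref{limits}. By Lemma \ref{fluxfield}, $u_0\in U$ and $\xi_0=Tu_0$. Define $r\in L^2(\Omega;V)$ through the Riesz representation
\begin{equation}\label{defr}
(r(x),v)_V:=\int_Q\bigl[a^{(0)}\nabla_yu_0(x,y)\cdot\nabla_yv+\rho\,(\lambda u_0-f_0)(x,y)\cdot v\bigr]dy,\qquad v\in V.
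\end{equation}
For $v\in V$ the first term in \eqref{tested} vanishes, and by (T4) the limit of \eqref{tested} is
\begin{equation}\label{local}
\int_\Omega\bigl[\,b(v,Tu_0)\cdot\nabla\eta+\eta\,(r,v)_V\bigr]dx=0\qquad\forall\eta\in C_0^\infty(\Omega).
\end{equation}
This is \eqref{gb} with $\xi=Tu_0$. By \eqref{defU2}, every $\phi\in U$ satisfies \eqref{ga} with $\tau=T\phi$. The Green formula \eqref{gf} is then exactly \eqref{limit}.

2. To prove uniqueness, let $v\in V$, and let $\eta\in C_0^\infty(\R^d)$ with $\|\eta\|_2=1$. Apply the rescaled inequality \eqref{ell} to $\ep\eta v_\ep$, whose gradient is $\eta(\nabla_yv)_\ep+O(\ep)$ in $L^2$. Since $a^{(1)}\nabla_yv=0$, (T3) gives in the limit
\begin{equation}\label{cell}
\int_Qa^{(0)}\nabla_yv\cdot\nabla_yv\,dy\,\geq\,\nu\|\nabla_yv\|_2^2.
\end{equation}
So $\beta$ is non-negative. The difference $w$ of two solutions of \eqref{limit} satisfies $\beta(w,w)+\lambda(w,w)_H=0$, and hence $w=0$. The limits therefore do not depend on the subsequence, and the whole family converges.
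\end{proof}

\begin{remark}
Let $P_W$ be the orthogonal projection of $L^2_\#(Q)^{n\times d}$ onto $W$. Condition \eqref{key} serves in \cite{KS} to write $P_W[\sigma(v\otimes\nabla\eta)]$ as $\sigma(v\otimes\nabla\eta+\nabla_y\phi_1)$ with a corrector $\phi_1$. This representation is useful for computing $T$ in examples, but the passage to \eqref{local} does not require it.
\end{remark}

\begin{remark}
Some condition on $\Omega$ is necessary. Let $d=n=1$, $\Omega=(-1,0)\cup(0,1)$, $a^{(1)}=\rho=f^\ep=1$ and $a^{(0)}=0$. Then $U=H^1_0(-1,1)$ and $Tu=u'$, so the solution of \eqref{limit} is positive at $x=0$. However, $u^\ep$ is independent of $\ep$ and vanishes there.
\end{remark}

\section{The limit operator and the resolvent convergence}\label{secop}

From now on the coefficients and the domain are as in Theorem \ref{main}. The density property on which the proof in \cite{KS} rests can be recovered from the Green formula.

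\begin{corollary}\label{dense}
With the inner product $\beta(\cdot,\cdot)+(\cdot,\cdot)_H$, the space $U$ is a Hilbert space. The products $\eta(x)v(y)$, with $\eta\in C_0^\infty(\Omega)$ and $v\in V$, span a dense subspace of $U$.
\end{corollary}
\begin{proof}
By \eqref{cell}, the norm is equivalent to $\|u\|_{L^2(\Omega;V)}+\|Tu\|_2$. Identity \eqref{defU} is preserved under $L^2$-limits, so $U$ is complete. Since $\dv b(\eta v,\psi)=b(v,\psi)\cdot\nabla\eta$, we have $\eta v\in U$ and $T(\eta v)=P_W[\sigma(v\otimes\nabla\eta)]$. If $u_0\in U$ is orthogonal to all such products, then \eqref{local} holds with $r$ given by \eqref{defr} for $\lambda=1$ and $f_0=0$. Lemma \ref{green} with $\phi=u_0$ and $\tau=\xi=Tu_0$ gives $\beta(u_0,u_0)+(u_0,u_0)_H=0$, so $u_0=0$.
\end{proof}

Let $H_0$ be the closure of $U$ in $H$, and let $P$ be the orthogonal projection of $H$ onto $H_0$. The closed non-negative form $\beta$ generates a self-adjoint operator $A_0$ in $H_0$. Write \eqref{weak} as $(A_\ep+\lambda I)u^\ep=f^\ep$, where $A_\ep$ is self-adjoint in $L^2(\Omega)^n$ with the weight $\rho_\ep$. Theorem \ref{main} then takes the operator form of \cite[Corollary 6.1]{KS}:
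\[
f^\ep\wts f_0\quad\Longrightarrow\quad(A_\ep+\lambda I)^{-1}f^\ep\wts(A_0+\lambda I)^{-1}Pf_0.
\]

\section{Implications of the resolvent convergence}\label{secimpl}

1. {\it Strong convergence.} We recall some further standard facts \cite{Zh00}. If $z^\ep\wts z$, then $\liminf\|z^\ep\|_2\geq\|z\|_2$. The convergence is strong, written $z^\ep\sts z$, when in addition $\|z^\ep\|_2\to\|z\|_2$. Equivalently, $\int_\Omega z^\ep w^\ep\to\int_\Omega\int_Qzw$ whenever $w^\ep\wts w$. The energy argument of \cite[Theorem 7.1]{KS}, which we repeat, now applies without \eqref{key}.

\begin{corollary}
If $f^\ep\sts f_0$, then $u^\ep\sts u_0$ and $\xi^\ep\sts Tu_0$.
\end{corollary}
\begin{proof}
Put $a=a^{(1)}+a^{(0)}$, $I_\ep(u,w)=\ep^2\int_\Omega a_\ep\nabla u\cdot\nabla w$ and $I_0(u,w)=\int_\Omega\int_Qa\nabla_yu\cdot\nabla_yw$. Test \eqref{weak} with $u^\ep$ and \eqref{limit} with $u_0$. Since $\int_\Omega\rho_\ep f^\ep\cdot u^\ep\to(f_0,u_0)_H$, we obtain
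\[
(1-\ep^2)\|\xi^\ep\|_2^2+I_\ep(u^\ep,u^\ep)+\lambda\|\rho_\ep^{1/2}u^\ep\|_2^2\ \to\ \|Tu_0\|_2^2+I_0(u_0,u_0)+\lambda\|\rho^{1/2}u_0\|_2^2.
\]
Let $\Phi$ be a finite sum of products as in Corollary \ref{dense}, and let $\Phi^\ep(x)=\Phi(x,x/\ep)$. As $I_\ep$ is non-negative,
\[
I_\ep(u^\ep,u^\ep)\,\geq\,2I_\ep(u^\ep,\Phi^\ep)-I_\ep(\Phi^\ep,\Phi^\ep)\ \to\ 2I_0(u_0,\Phi)-I_0(\Phi,\Phi).
\]
Letting $\Phi\to u_0$ in $L^2(\Omega;V)$ gives $\liminf I_\ep(u^\ep,u^\ep)\geq I_0(u_0,u_0)$. The other two terms are also lower semicontinuous, so each of the three converges. Hence $\xi^\ep\sts Tu_0$ and $\rho_\ep^{1/2}u^\ep\sts\rho^{1/2}u_0$. The latter gives $u^\ep\sts u_0$, because $\rho^{-1/2}$ is bounded.
\end{proof}

2. {\it Degeneracies without the decomposition property.} Let $n=1$ and $d=3$, and let $\chi_0$ be the characteristic function of a periodic array of fibers parallel to $e_3$. Put
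\[
a^{(1)}=(1-\chi_0)I+\chi_0\,e_3\otimes e_3,\qquad a^{(0)}=\chi_0\,(I-e_3\otimes e_3).
\]
This is the fiber model of \cite{CSZ}, for which \eqref{key} fails \cite[Section 4.1]{KS}. Since $a^{(1)}\geq0$ and $a^{(1)}+a^{(0)}=I$, all the above results apply to it, for any measurable cross-section of the fibers.

More generally, as far as two-scale resolvent convergence is concerned, Theorem \ref{main} answers the question of \cite{KS} on degeneracies violating \eqref{key}: the limit problem is \eqref{limit} in those cases too. The argument gives no rate of convergence. Rates are available under additional structural hypotheses, see \cite{CKS,CK}.

\end{document}
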